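\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Vol}{\operatorname{Vol}}

\title{Shrinking Solitons, Volume Growth and\\ Holomorphic Sectional Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a complete noncompact shrinking gradient K\"ahler-Ricci soliton of complex dimension $n$. Suppose that its holomorphic sectional curvature $H$ is nonnegative, or only that $H\geq -o(r^{-6})$. We show that either $M$ is the Gaussian soliton or its volume grows at most like $r^{2n-2}$. No upper curvature bound is assumed, and both exponents are sharp. Thus every nonflat asymptotically conical shrinker has negative holomorphic sectional curvature somewhere, as Yang and Zheng expected for the Feldman-Ilmanen-Knopf solitons. They also asked whether a shrinker with $H>0$ must be compact. We prove this for surfaces, and in all dimensions under Euclidean volume growth or a weak pinching condition.
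\end{abstract}

\section{Introduction}

Let $(M,g)$ be a complete connected K\"ahler manifold of complex dimension $n$. We call it a \emph{shrinker} if there is a smooth function $f$ with
$$
\Ric+\nabla^2f=g.
$$
The flat $\mathbb{C}^n$ is called the Gaussian shrinker. Shrinkers model the finite time singularities of the K\"ahler-Ricci flow, and positive curvature tends to make them compact. Ni \cite{N} proves compactness under positive bisectional curvature, and Li-Ni \cite{LN} treat the orthogonal bisectional curvature. In the Riemannian setting, Munteanu-Wang \cite{MW} prove compactness under positive sectional curvature, and Carrillo-Ni \cite{CN} show that a nonflat shrinker with $\Ric\geq0$ cannot have Euclidean volume growth. Recently Xu-Zhang \cite{XZ} have shown that a K\"ahler shrinker with $\Ric>0$ is compact.

Less is known for the holomorphic sectional curvature $H$. Its positivity gives no sign to the Ricci curvature. For instance, Zhang \cite{Z} finds metrics with $H>0$ on all projective toric manifolds. Moreover, Yang-Zheng \cite{YZ} show that the K\"ahler-Ricci flow does not preserve $H>0$. In the introduction of the same paper they raise the following question.

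\begin{ques}
\label{q}
Is every shrinker with $H>0$ compact?
\end{ques}

The first test cases are the shrinkers of Feldman-Ilmanen-Knopf \cite{FIK} on $\mathcal{O}(-k)\to\mathbb{CP}^{n-1}$, $0<k<n$. Yang and Zheng rule them out when $n\leq k^2+2k$, and they expect:

\begin{conj}
\label{c}
No Feldman-Ilmanen-Knopf shrinker has $H>0$.
\end{conj}

We prove this for every nonflat shrinker of Euclidean volume growth, without any symmetry or upper curvature bound. Let $r$ be the distance from a fixed point $o$. Let $H_{\min}(x)$ and $H_{\max}(x)$ be the extreme values of the holomorphic sectional curvature at $x$. Our main result is

\begin{thm}
\label{main}
Let $M$ be a noncompact shrinker of complex dimension $n$ such that
\begin{equation}
\label{hyp}
\liminf_{x\to\infty}\ r(x)^6H_{\min}(x)\geq0.
\end{equation}
Then either $M$ is the Gaussian shrinker, or there is a constant $C$ such that
$$
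\Vol B(o,r)\leq Cr^{2n-2}\quad\text{for all } r\geq1.
$$
In the second case the scalar curvature does not tend to zero at infinity.
\end{thm}

\begin{rmk}
The exponent $2n-2$ is attained by $\mathbb{CP}^1\times\mathbb{C}^{n-1}$. The exponent $6$ is also optimal: on each Feldman-Ilmanen-Knopf shrinker, $r^6H_{\min}$ has a finite negative limit. See Section \ref{disc}.
\end{rmk}

An asymptotically conical shrinker has Euclidean volume growth. Conlon-Deruelle \cite[Theorem A]{CD} show that every shrinker on a resolution of a K\"ahler cone is asymptotically conical. Hence we get

\begin{cor}
Suppose a nonflat shrinker is asymptotically conical, or lives on a resolution of a K\"ahler cone. Then $H$ takes negative values outside every compact set. In particular, Conjecture \ref{c} holds.
\end{cor}

Combining Theorem \ref{main} with the classification of shrinker surfaces \cite{BCCD}, \cite{LW} and Liu's three circle theorem \cite{L}, we settle Question \ref{q} in dimension two.

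\begin{thm}
\label{surf}
A noncompact shrinker of complex dimension two with $H\geq0$ is the Gaussian $\mathbb{C}^2$ or the standard product $\mathbb{CP}^1\times\mathbb{C}$. In particular, a shrinker surface with $H>0$ is compact.
\end{thm}

Our last result needs no assumption on the dimension or on the volume.

\begin{thm}
\label{pinch}
Suppose a shrinker satisfies $H_{\min}\geq c(1+r)^{-\beta}H_{\max}>0$ for some constants $c>0$ and $0\leq\beta<2$. Then it is compact.
\end{thm}

We do not answer Question \ref{q} in full. It remains open when $n\geq3$ and the volume grows at most like $r^{2n-2}$.

The proof of Theorem \ref{main} compares two decay rates of the scalar curvature $S$ along the flow lines of $\frac12\nabla f$. On each line, the lower bound for $H$ becomes a second order differential inequality for $S$. It prevents $S$ from tending to zero faster than $e^{-\gamma t}$, for some $\gamma<1$. On the other hand, Euclidean volume growth makes $e^{\gamma t}S$ integrable on a set of lines of positive measure. Reducing a curvature bound to a differential inequality on lines is a known device in toric geometry, see \cite[Lemma 3]{D} and \cite[Section 4]{Hu}.

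\section{Notations and Setup}

\subsection{Curvature}

For a vector $\xi$ of type $(1,0)$ we write
$$
|\xi|^2=g_{i\bar j}\xi^i\bar\xi^j,\qquad H(\xi)=R(\xi,\bar\xi,\xi,\bar\xi).
$$
Thus $H_{\min}$ and $H_{\max}$ are the extreme values of $H$ on $|\xi|=1$. We put
$$
S=g^{i\bar j}R_{i\bar j},\qquad \Delta=g^{i\bar j}\partial_i\partial_{\bar j},\qquad |\partial u|^2=g^{i\bar j}u_iu_{\bar j}.
$$
Each of these is one half of its Riemannian counterpart. The image of $\xi$ under the Ricci endomorphism is $\Ric(\xi)$. The letters $c$ and $C$ stand for positive constants which may change from line to line.

\subsection{Shrinkers}

In holomorphic coordinates the soliton equation says that $R_{i\bar j}+f_{i\bar j}=g_{i\bar j}$ and that $X=g^{i\bar j}f_{\bar j}\partial_i$ is holomorphic. In particular $J\nabla f$ is a Killing field. Let
$$
D=\tfrac12(X+\bar X)=\tfrac12\nabla f,\qquad v=|X|^2=Df.
$$
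After adding a constant to $f$, we have the standard identities
\begin{gather}
\operatorname{div}D=\Delta f=n-S,\qquad v=f-S,\qquad S_{\bar j}=R_{i\bar j}X^i, \label{id}\\
\Delta S-DS=S-|R_{i\bar j}|^2. \label{eqS}
\end{gather}
The last identity in (\ref{id}) gives
\begin{equation}
\label{DS}
DS=\Ric(X,\bar X),\qquad |\partial S|=|\Ric(X)|.
\end{equation}

Let $M$ be a noncompact shrinker. We will use three known results.

\begin{itemize}
\item[(A)] (Cao-Zhou \cite{CZ}.) For large $r$, $\frac12(r-C)^2\leq f\leq\frac12(r+C)^2$. In particular $f$ is proper.

\item[(B)] (Chen \cite{Ch}, Pigola-Rimoldi-Setti \cite{PRS}, Chow-Lu-Yang \cite{CLY}.) We have $S\geq0$. If $M$ is not Gaussian, then $S>0$ everywhere and $S\geq c/f$ outside a compact set.

\item[(C)] (Sun-Zhang \cite{SZ}.) $M$ is a polarized Fano fibration. In particular, there is a projective morphism from $M$ onto an affine cone, and $J\nabla f$ descends to a vector field on the cone which vanishes only at the vertex.
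\end{itemize}

From (C) we only need that the critical set of $f$ is compact. By (B) and (\ref{id}), $0\leq S\leq f$ and $0\leq v\leq f$. So $D$ has at most linear growth and is complete.

Fix $\tau_0\geq2n$ larger than all critical values of $f$, and let $\Sigma=\{f=\tau_0\}$. Since $f$ is proper, the flow of $D$ gives a diffeomorphism
$$
\Phi:[0,\infty)\times\Sigma\to\{f\geq\tau_0\}.
$$
We call the curves $t\mapsto\Phi(t,x)$ the \emph{flow lines}. Along each of them $f$ increases to infinity, and we denote $D=d/dt$ by a prime.

\subsection{Cutoff Functions}

Fix a smooth function $\phi_0:\mathbb{R}\to[0,1]$ which equals $1$ on $(-\infty,1]$ and is supported in $(-\infty,2)$. For $\tau\geq1$ let $\phi=\phi_0(f/\tau)$. By (\ref{id}), $|D\phi|+|\Delta\phi|\leq C$ independently of $\tau$. Integrating by parts and using $\operatorname{div}D=n-S$, we obtain for every smooth function $u$
\begin{equation}
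\label{cut}
\left|\int_M\phi\,Du\,dV\right|+\left|\int_M\phi\,\Delta u\,dV\right|\leq C\int_{\{f<2\tau\}}|u|(1+S)\,dV.
\end{equation}

\section{Curvature Inequalities}

A tensor with $H\geq0$ can have negative Ricci curvature in some direction. The next lemma shows that $H$ must then be correspondingly large in that direction. It is Berger's averaging argument \cite{B}, applied to spheres which are not centered at the origin.

\begin{lem}
\label{alg}
Let $R$ be an algebraic K\"ahler curvature tensor on $\mathbb{C}^n$ with $H\geq0$. If $\Ric(\xi,\bar\xi)<0$, then $S>0$ and
\begin{gather}
H(\xi)\,S\geq\Big(2+\frac2n\Big)\Ric(\xi,\bar\xi)^2, \label{a1}\\
|\Ric(\xi)|^2\leq C(n)\,H(\xi)^{1/2}S^{3/2}. \label{a2}
\end{gather}
\end{lem}

\begin{proof}
Let $a>0$. We average $H(\xi+\eta)\geq0$ over the sphere $|\eta|^2=na$. Only the terms with equal degrees in $\eta$ and $\bar\eta$ survive, and these are
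$$
H(\xi)+4R(\xi,\bar\xi,\eta,\bar\eta)+H(\eta).
$$
The average of $\eta^i\bar\eta^j$ is $a\delta_{ij}$. The average of $\eta^i\bar\eta^j\eta^k\bar\eta^l$ is $\frac{na^2}{n+1}(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj})$. Hence
\begin{equation}
\label{avg}
H(\xi)+4a\Ric(\xi,\bar\xi)+\frac{2n}{n+1}a^2S\geq0.
\end{equation}
Letting $a\to\infty$ shows $S>0$. Taking $a=-(n+1)\Ric(\xi,\bar\xi)/(nS)$ gives (\ref{a1}). In particular $H(\xi)>0$.

Now let $s=(H(\xi)/S)^{1/4}$ and $P(\eta)=H(\xi+s\eta)$. This is a nonnegative polynomial of degree at most four in $(\eta,\bar\eta)$. Its average over a centered sphere of radius at most one is the left side of (\ref{avg}) with $a\leq s^2/n$. So it is at most $H(\xi)+s^4S=2H(\xi)$. The $L^1$ norm on the unit ball is a norm on the finite dimensional space of such polynomials. Therefore every coefficient of $P$ is bounded by $C(n)H(\xi)$.

The part of $P$ of bidegree $(1,2)$ is $2s^3R_{i\bar jk\bar l}\xi^i\bar\eta^j\eta^k\bar\eta^l$. As $R$ is symmetric in $j$ and $l$, we get $s^3|R_{i\bar jk\bar l}\xi^i|\leq C(n)H(\xi)$ for all $j,k,l$. Taking the trace in $k,l$ gives (\ref{a2}).
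\end{proof}

It will be essential that the constant in (\ref{a1}) is strictly larger than $2$. We apply the lemma to $\xi=X$, for which all the quantities involved can be expressed through $S$.

\begin{lem}
\label{HX}
On any shrinker,
$$
H(X)=D^2S-DS+|\partial S|^2.
$$
\end{lem}

\begin{proof}
Since $X$ is holomorphic, the Bochner formula for $v=|X|^2$ gives
$$
X\bar Xv=v_{i\bar j}X^i\bar X^j=|\nabla_XX|^2-H(X).
$$
The function $v$ is invariant under $J\nabla f$, so $\bar Xv=Dv$. The displayed quantity is real, hence it equals $D^2v$. From $v=f-S$ we get $Dv=v-DS$ and
$$
D^2v=v-DS-D^2S.
$$
The soliton equation gives $\nabla_XX=X-\Ric(X)$, so by (\ref{DS}),
$$
|\nabla_XX|^2=v-2DS+|\partial S|^2.
$$
Subtracting the last two formulas proves the lemma.
\end{proof}

\section{Decay Control}

From now on we set
$$
\gamma=\frac{n+1}{n+2}<1.
$$

\begin{prop}
\label{ode}
Let $M$ be a noncompact shrinker which is not Gaussian and satisfies (\ref{hyp}). Suppose that $S\to0$ along a flow line. Then $e^{\gamma t}S$ is increasing along this line for all large $t$.
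\end{prop}

\begin{proof}
All quantities are evaluated on the given line, and $o(1)$ refers to $t\to\infty$. Let $K=\max(0,-H_{\min})$. By (\ref{hyp}) and (A), $Kf^3\to0$. Then (B) gives
\begin{equation}
\label{K}
Kf^2=o(1)\,S.
\end{equation}
At each point consider the tensor
$$
\tilde R_{i\bar jk\bar l}=R_{i\bar jk\bar l}+\frac K2(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}).
$$
It has nonnegative holomorphic sectional curvature, and
$$
\tilde H(X)=H(X)+Kv^2,\qquad \widetilde{\Ric}=\Ric+\frac{n+1}2Kg,\qquad \tilde S=S+\frac{n(n+1)}2K.
$$
Let
$$
y=-\frac{S'}{S},\qquad h=\frac{\tilde H(X)}{S}.
$$
By (\ref{DS}), (\ref{K}) and $v\leq f$,
$$
\tilde S=(1+o(1))S,\qquad \widetilde{\Ric}(X,\bar X)=(-y+o(1))S.
$$

Consider a large time at which $y\geq\gamma$. Then Lemma \ref{alg} applies to $\tilde R$ and $X$, and (\ref{a1}) gives
\begin{equation}
\label{h}
h\geq\Big(2+\frac2n-o(1)\Big)y^2.
\end{equation}
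In particular $h\geq\gamma^2$. By (\ref{DS}) and (\ref{a2}),
$$
\frac{|\partial S|^2}{S}\leq\frac{2|\widetilde{\Ric}(X)|^2+CK^2v}{S}\leq CS\sqrt h+o(1)=o(1)\,h,
$$
where the last step uses $S\to0$ and $h\geq\gamma^2$. Since $S''/S=y^2-y'$, Lemma \ref{HX} and (\ref{K}) yield
$$
h=y^2-y'+y+\frac{|\partial S|^2}{S}+\frac{Kv^2}{S}=y^2-y'+y+o(1)\,h.
$$
We insert (\ref{h}) and $y\leq y^2/\gamma$ to find
$$
y'\leq\Big(1+\frac1\gamma-2-\frac2n+o(1)\Big)y^2=\Big(\frac1{n+1}-\frac2n+o(1)\Big)y^2.
$$

Hence there is $t_0$ such that $y'\leq-\gamma^2/n$ whenever $t\geq t_0$ and $y\geq\gamma$. So $y$ drops below $\gamma$ at some time after $t_0$ and never returns to $\gamma$. From then on, $(e^{\gamma t}S)'=(\gamma-y)e^{\gamma t}S>0$.
\end{proof}

\section{Volume Growth}

In this section $M$ is a noncompact shrinker, with no curvature assumption. Let
$$
V(\tau)=\Vol\{f<\tau\},\qquad \chi(\tau)=\int_{\{f<\tau\}}S\,dV.
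$$
The following lemma combines the Duistermaat-Heckman theorem \cite{DH} with an identity of Cao-Zhou \cite{CZ}. We include the proof since the flow of $J\nabla f$ need not be periodic.

\begin{lem}
\label{poly}
On $[\tau_0,\infty)$, $V$ is a polynomial of some degree $k$ with $1\leq k\leq n$. Moreover $\chi\leq nV$ there, and
$$
\chi(\tau)=(n-k)V(\tau)+O(\tau^{k-1}).
$$
In particular $\chi(\tau)=O(\tau^{n-1})$.
\end{lem}

\begin{proof}
Let $\omega=g(J\cdot,\cdot)$ and $Z=J\nabla f$, so that $\iota_Z\omega=-df$. On $\{f\geq\tau_0\}$ the form $\theta=g(Z,\cdot)/g(Z,Z)$ is $Z$-invariant and $\theta(Z)=1$. Thus $\iota_Zd\theta=0$. Put
$$
\alpha_j=\theta\wedge(d\theta)^j\wedge\omega^{n-1-j},\qquad I_j(\tau)=\int_{\{f=\tau\}}\alpha_j,\qquad 0\leq j\leq n-1.
$$
Every form $\Omega$ of top degree equals $\theta\wedge\iota_Z\Omega$. Therefore
$$
\omega^n=n\,df\wedge\alpha_0,\qquad d\alpha_j=(n-1-j)\,df\wedge\alpha_{j+1}\quad(j<n-1),\qquad d\alpha_{n-1}=0.
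$$
By the theorems of Fubini and Stokes, $V'=I_0/(n-1)!$, $I_j'=(n-1-j)I_{j+1}$ and $I_{n-1}'=0$. So $V$ is a polynomial of degree $k\leq n$. It is strictly increasing, hence $k\geq1$.

The divergence theorem, (\ref{id}) and the coarea formula give
\begin{equation}
\label{flux}
nV-\chi=\int_{\{f=\tau\}}\iota_D\,dV=\int_{\{f=\tau\}}\frac{v}{|\nabla f|}\,dA=\tau V'-\chi'.
\end{equation}
Thus $0\leq\chi\leq nV$, and $\chi-\chi'=p$ for the polynomial $p=nV-\tau V'$. The solutions of this equation are $\sum_{j\geq0}p^{(j)}+be^\tau$ with $b\in\mathbb{R}$, and the bounds on $\chi$ force $b=0$. It remains to note that $p=(n-k)V+O(\tau^{k-1})$.
\end{proof}

To use Proposition \ref{ode} we need $S$ to tend to zero pointwise on a flow line, and an integral bound on $S$ does not ensure this. So we also estimate its variation.

\begin{lem}
\label{var}
Let $w=S^2/(1+S)^2$. Then for $\tau\geq\tau_0$,
$$
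\int_{\{f<\tau\}}|Dw|\,dV\leq C\tau^{n-\frac12}.
$$
\end{lem}

\begin{proof}
Let $u=S/(1+S)$. By (\ref{eqS}),
$$
\Delta u-Du=\frac{S-|R_{i\bar j}|^2}{(1+S)^2}-\frac{2|\partial S|^2}{(1+S)^3}\leq S-\frac{2|\partial S|^2}{(1+S)^3}.
$$
We multiply by $\phi$ and integrate. Since $u(1+S)=S$, (\ref{cut}) gives
$$
\int_{\{f<\tau\}}\frac{|\partial S|^2}{(1+S)^3}\,dV\leq C\chi(2\tau).
$$
On $\{f<\tau\}$ we have $|DS|\leq\sqrt v\,|\partial S|\leq\sqrt\tau\,|\partial S|$. As $u^2\leq S$,
$$
|Dw|=\frac{2u|DS|}{(1+S)^2}\leq\sqrt\tau\left(S+\frac{|\partial S|^2}{(1+S)^3}\right).
$$
The lemma follows from $\chi(2\tau)\leq C\tau^{n-1}$.
\end{proof}

\begin{prop}
\label{line}
Suppose $V$ has degree $n$. Then there is a flow line along which
$$
S\to0\qquad\text{and}\qquad\int_0^\infty e^{\gamma t}S\,dt<\infty.
$$
\end{prop}

\begin{proof}
Let $d\sigma$ be the area form of $\Sigma$, and define $\rho>0$ by
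$$
\Phi^*(f^{-n}dV)=\rho(t,x)\,dt\wedge d\sigma.
$$
By (\ref{id}) and $f\geq2n$,
\begin{equation}
\label{rho}
(\log\rho)'=n-S-\frac{nv}{f}=-S\Big(1-\frac nf\Big)\leq-\frac S2.
\end{equation}
So $\rho(t,x)$ decreases to a limit $\rho_\infty(x)\geq0$ as $t\to\infty$.

The level set $\{f=\tau\}$ is a graph $t=t_\tau(x)$ over $\Sigma$. Since $f'\leq f$, we have $t_\tau\geq\log(\tau/\tau_0)$. By (\ref{flux}),
$$
\int_\Sigma\rho(t_\tau(x),x)\,d\sigma=\tau^{-n}\big(nV(\tau)-\chi(\tau)\big).
$$
By Lemma \ref{poly} the right side has a positive limit as $\tau\to\infty$. Dominated convergence then shows that $E=\{\rho_\infty>0\}$ has positive measure in $\Sigma$.

Next we split $\{f\geq\tau_0\}$ into the regions $2^j\tau_0\leq f<2^{j+1}\tau_0$. Lemmas \ref{poly} and \ref{var} give
$$
\int_{\{f\geq\tau_0\}}\big(f^\gamma S+|Dw|\big)f^{-n}\,dV\leq C\sum_{j\geq0}\big(2^{(\gamma-1)j}+2^{-j/2}\big)<\infty.
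$$
Since $\rho\geq\rho_\infty$, Fubini's theorem provides a point $x\in E$ on whose flow line
\begin{equation}
\label{fin}
\int_0^\infty\big(f^\gamma S+|w'|\big)\,dt<\infty.
\end{equation}
On this line $S$ is integrable and $w$ has a limit. The limit is zero because $0\leq w\leq S$. Hence $S\to0$. Finally, $(\log f)'=1-S/f$ and the integrability of $S$ give $f\geq ce^t$. So (\ref{fin}) shows that $e^{\gamma t}S$ is integrable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $M$ is not Gaussian, and let $k$ be the degree of $V$. If $k=n$, take the flow line of Proposition \ref{line}. On it $e^{\gamma t}S$ is positive and integrable, while Proposition \ref{ode} says that it is eventually increasing. This is impossible, so $k\leq n-1$.

By (A), for large $r$ we have $\Vol B(o,r)\leq V(r^2)\leq Cr^{2n-2}$. By Lemma \ref{poly}, $V\to\infty$ and $\chi/V\to n-k\geq1$. Hence $S$ does not tend to zero at infinity.
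\end{proof}

\section{Surfaces}

We need two more results from the literature.

\begin{itemize}
\item[(D)] Every shrinker surface has bounded curvature (Li-Wang \cite{LW}). A noncompact shrinker surface with bounded scalar curvature is the Gaussian $\mathbb{C}^2$, the product $\mathbb{CP}^1\times\mathbb{C}$, the Feldman-Ilmanen-Knopf shrinker on $\mathcal{O}(-1)$, or a shrinker on the blowup of $\mathbb{CP}^1\times\mathbb{C}$ at one point (Bamler-Cifarelli-Conlon-Deruelle \cite{BCCD}).

\item[(E)] (Liu \cite{L}.) Let $M$ be a complete K\"ahler manifold with $H\geq0$. If a holomorphic function $F$ vanishes to order at least $d$ at $q$, then $s^{-d}\sup_{B(q,s)}|F|$ is nondecreasing in $s$.
\end{itemize}

The Feldman-Ilmanen-Knopf shrinker is excluded by Theorem \ref{main}. The last case in (D) needs a different argument.

\begin{lem}
\label{bl}
No shrinker on the blowup $M$ of $\mathbb{CP}^1\times\mathbb{C}$ at one point has $H\geq0$.
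\end{lem}

\begin{proof}
Let $F:M\to\mathbb{C}$ be the projection, normalized so that the singular fiber lies over $0$. This fiber consists of two curves crossing at a point $q$, and $F=z_1z_2$ in suitable coordinates centered at $q$.

The fibers of $F$ are compact and connected, so every automorphism of $M$ induces an automorphism of $\mathbb{C}$. It also preserves the singular fiber and the point $q$. Applying this to the flow of $D$, we see that $X(q)=0$ and $XF=\lambda F$ for a constant $\lambda$. Comparing the coefficients of $z_1z_2$ gives
$$
\lambda=\operatorname{tr}\nabla X(q)=\Delta f(q)=2-S(q).
$$
So $\lambda$ is real, and $\lambda<2$ by (B). Let $\lambda_+=\max(\lambda,0)$.

By (D), $S\leq C_0$ for some constant $C_0$. On $\{f\geq C_0+1\}$ we have
$$
D(f-C_0)\geq f-C_0,\qquad D|F|^2=\lambda|F|^2.
$$
Thus $|F|^2(f-C_0)^{-\lambda_+}$ is nonincreasing along the integral curves of $D$ in this region. All these curves start from the compact set $\{f=C_0+1\}$. Using (A) we obtain
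$$
|F|\leq C(1+r)^{\lambda_+}.
$$
But $F$ vanishes to order $2>\lambda_+$ at $q$. If $H\geq0$, then (E) forces $F\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surf}]
By Theorem \ref{main} and Lemma \ref{bl}, only the first two cases in (D) can have $H\geq0$. Both have a flat factor, so neither has $H>0$.
\end{proof}

\section{Pinching}

In this section we prove Theorem \ref{pinch}. It follows from an integral estimate.

\begin{lem}
\label{int}
Let $M$ be a noncompact shrinker which is not Gaussian and has $H\geq0$. Let $k$ be the degree of $V$. Then for large $\tau$,
$$
\int_{\{f<\tau\}}\frac{H(X)}{S}\,dV\leq C\tau^{k+1}\log\tau.
$$
\end{lem}

\begin{proof}
Let $\ell=\log S$. By (B) and $S\leq f$, we have $|\ell|\leq C\log\tau$ on $\{f<2\tau\}$. Equation (\ref{eqS}) gives $|\partial\ell|^2\leq1-\Delta\ell+D\ell$. By (\ref{cut}) and $\chi\leq nV$,
\begin{equation}
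\label{log}
\int_{\{f<\tau\}}|\partial\ell|^2\,dV\leq C\tau^k\log\tau.
\end{equation}
Since $(D\ell)^2\leq v|\partial\ell|^2$ and $v+S=f$, Lemma \ref{HX} shows that
$$
\frac{H(X)}S=D^2\ell+(D\ell)^2-D\ell+S|\partial\ell|^2\leq D^2\ell-D\ell+f|\partial\ell|^2.
$$
We multiply by $\phi$ and apply (\ref{cut}) to $u=D\ell$. As $H(X)\geq0$, this gives
$$
\int_{\{f<\tau\}}\frac{H(X)}S\,dV\leq C\int_{\{f<2\tau\}}\big((1+S)|D\ell|+\tau|\partial\ell|^2\big)\,dV.
$$
On $\{f<2\tau\}$,
$$
(1+S)|D\ell|\leq(1+S)^2+(D\ell)^2\leq C\tau\big(1+S+|\partial\ell|^2\big).
$$
The lemma now follows from (\ref{log}) and $\chi\leq nV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch}]
Suppose $M$ is noncompact. It is not Gaussian because $H>0$. The average of $H$ over the unit sphere is $2S/(n(n+1))$, so $H_{\max}\geq cS$. By (A), the hypothesis gives $H(X)\geq c\tau^{-\beta/2}Sv^2$ on $\{f<\tau\}$ for large $\tau$. Lemma \ref{int} then yields
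$$
\int_{\{f<\tau\}}v^2\,dV\leq C\tau^{k+1+\beta/2}\log\tau.
$$
On the other hand, since $v=f-S$ and $k\geq1$,
$$
\int_{\{f<\tau\}}v\,dV\geq\frac\tau2\big(V(\tau)-V(\tau/2)\big)-nV(\tau)\geq c\tau^{k+1}
$$
for large $\tau$. By the Cauchy-Schwarz inequality, $\int_{\{f<\tau\}}v^2\,dV\geq c\tau^{k+2}$. This contradicts $\beta<2$.
\end{proof}

\section{Discussion}
\label{disc}

We first check that (\ref{hyp}) cannot be weakened to $H\geq-Cr^{-6}$. Away from the zero section, a Feldman-Ilmanen-Knopf shrinker is locally $\sqrt{-1}\partial\bar\partial G(\log|z|^2)$ on $\mathbb{C}^n\setminus\{0\}$. Let $x=G'$ and $\varphi(x)=G''$. Suppose the radial and transversal parts of a unit vector $\xi$ have squared norms $p$ and $q=1-p$. The curvature of the Calabi ansatz (see \cite{YZ}) is
$$
H(\xi)=-\varphi''p^2+4\,\frac{\varphi-x\varphi'}{x^2}\,pq+2\,\frac{x-\varphi}{x^2}\,q^2.
$$
By \cite{FIK}, $f=\mu x+\mathrm{const}$ with $\mu>1$, and $\varphi$ is the rational solution of
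$$
\varphi'+\Big(\frac{n-1}x-\mu\Big)\varphi=n-x.
$$
Expanding at infinity, with $\delta=1-1/\mu$, we find
$$
\varphi=\frac x\mu-\frac{n\delta}{\mu}-\frac{n(n-1)\delta}{\mu^2x}+O(x^{-2}).
$$
Up to factors $1+O(1/x)$ in the coefficients of $p^2$, $pq$ and $q^2$, this gives
$$
H(\xi)=\frac{2\delta}{x}\left[\Big(q-\frac{np}{\mu x}\Big)^2-\frac{np^2}{\mu^2x^2}\right].
$$
Since $\mu x\sim r^2/2$, we conclude that
$$
\lim_{r\to\infty}r^6H_{\min}=-16n(\mu-1).
$$
These shrinkers are nonflat and have Euclidean volume growth, so Theorem \ref{main} is sharp.

When the volume growth is not Euclidean, the average of $S$ tends to a positive integer, and our argument no longer produces a flow line on which $S\to0$. In view of Theorem \ref{surf}, it is natural to ask whether every shrinker with $H\geq0$ is the product of a compact shrinker and a Gaussian one. We do not know this for $n\geq3$.

\end{document}
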